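\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\Id}{{\rm Id}}
\newcommand{\Isom}{{\rm Isom}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\triple}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\epsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\title{On Wood's problem and rigid groups of operators on Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary: 46B04, 22F50. Secondary: 46B03, 20E08}
\keywords{Maximal norms, bounded groups of operators, non-unitarisable representations, trees}

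\begin{abstract}
Wood asked whether every bounded group of automorphisms of a Banach space lies in a maximal bounded group. We show that this can fail for Hilbert spaces. Every non-separable Hilbert space, real or complex, carries a group of operators of norm at most $1+\eps$ that preserves no equivalent maximal norm. The proof determines all bounded groups containing certain representations of the automorphism group of a tree of uncountable degree. A separate argument gives a negative answer for $L_p[0,1]$, $1<p<\infty$, $p\neq2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Maximal norms and the problem of Wood}
A subgroup $G$ of the general linear group $GL(X)$ of a Banach space $X$ is \emph{bounded} if $\norm G=\sup_{g\in G}\norm g$ is finite, or, what is the same, if it preserves an equivalent norm. Following A. Pe\l czy\'nski and S. Rolewicz (see \cite{R}), a norm is \emph{maximal} if its isometry group is maximal among the bounded subgroups of $GL(X)$. In finite dimension every bounded group preserves an inner product, and so lies in a maximal one. G. Wood asked whether the latter statement survives in infinite dimension (see \cite{W} and the accounts in \cite{DR,CFR}).

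\begin{prob}[Wood]\label{wood}
Is every bounded subgroup of $GL(X)$ contained in a maximal bounded subgroup?
\end{prob}

V. Ferenczi and C. Rosendal \cite{FR} gave the first counterexample, a hereditarily indecomposable space with no maximal norm at all. S. J. Dilworth and B. Randrianantoanina \cite{DR} then found counterexamples in $\ell_p$ for $1<p<\infty$, $p\neq 2$, in the $2$-convexified Tsirelson space and in the space with a universal unconditional basis. In all of these, it is the distance of $X$ from Hilbert space that keeps the bounded groups under control.

For a Hilbert space $\HH$ the problem has a different character, and is tied to two classical questions. A unitarisable group lies in a conjugate of the unitary group, which is maximal, so only non-unitarisable groups are at issue. Which abstract groups have non-unitarisable bounded representations is Dixmier's problem, whose solution for discrete groups has recently been announced \cite{OAI}. Mazur's rotation problem, on the other hand, asks in particular whether a non-unitarisable bounded group can be transitive on the sphere of an equivalent norm. It was in this connection that Ferenczi and Rosendal raised the following question \cite[\S8.2]{FR}, see also \cite[\S1]{DR}.

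\begin{prob}\label{hilbert}
Does every bounded subgroup of $GL(\HH)$ preserve an equivalent maximal norm?
\end{prob}

Our main result is a negative answer in every uncountable dimension.

\begin{thm}\label{main}
Let $\HH$ be a non-separable real or complex Hilbert space and let $\eps>0$. There is a group $G\leqslant GL(\HH)$ with $\norm G\leqslant 1+\eps$ that is contained in no maximal bounded subgroup of $GL(\HH)$.

More precisely, the bounded subgroups of $GL(\HH)$ containing $G$, ordered by inclusion, form a copy of the lattice of finite subgroups of $\bigoplus_\N\Z/2\Z$.
\end{thm}

Thus, arbitrarily close to the euclidean norm there is a norm whose group of symmetries can be enlarged by renorming, and however this is done, it can be enlarged again.

We stress that Problem \ref{hilbert} was posed in \cite{FR} for the separable Hilbert space. We do not settle that case, nor Mazur's problem. Among separable spaces we can add the following to the examples of \cite{DR}. Unlike $\ell_p$, these spaces are almost transitive.

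\begin{thm}\label{Lp}
For $1<p<\infty$, $p\neq2$, some bounded subgroup of $GL(L_p[0,1])$ is contained in no maximal bounded subgroup.
\end{thm}

\subsection{Rigid groups of operators}
To prove Theorem \ref{main} one has to control \emph{every} bounded group containing a given one, with no help from the isomorphic structure of the space. Our groups come from the representations of T. Pytlik and R. Szwarc \cite{PS}, extended to automorphism groups of trees by A. Valette \cite{V}. The study of the bounded groups containing a representation of this kind was begun by Ferenczi and Rosendal in \cite{FR2}, for a triangular representation associated with the tree of countable degree. For the representations used here, on trees of uncountable degree, we obtain a complete classification. Its simplest instance is the following.

\begin{thm}\label{two}
Let $\HH$ be a non-separable Hilbert space, $\eps>0$ and $c<\infty$. There is a group $G\leqslant GL(\HH)$ with $\norm G\leqslant1+\eps$ that is properly contained in exactly one bounded subgroup $\widehat G$ of $GL(\HH)$. Moreover, $[\widehat G:G]=2$ and $\norm{\widehat G}\geqslant c$.
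\end{thm}

In particular, $\widehat G$ is an explicit maximal bounded group that is not unitarisable. Theorem \ref{main} results from placing infinitely many such groups side by side with $c\to\infty$. Each can be enlarged, but no bounded group accommodates more than finitely many of the enlargements. The idea of defeating maximality by infinitely many separate enlargements is taken from \cite{DR}.

The substance of the paper is thus the rigidity statement. The representation permutes a family of vectors $e_v$ indexed by the vertices, and we must show that any element $m$ of a bounded overgroup permutes the lines $\K e_v$. The tree group can exchange two branches at a vertex, and its conjugate by $m$ gives a second family of such exchanges. If the two families are not aligned, suitable words in them approximate arbitrarily small rotations of one branch towards another. These rotations accumulate to a change of sign that no invariant norm allows.

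\section{Notation and invariant norms}

The scalar field $\K$ is $\R$ or $\mathbb C$, and $\T$ is its group of unimodular scalars. The unit vector basis of $\ell_2(V)$ is $(\delta_u)_{u\in V}$, and that of $\ell_2=\ell_2(\N)$, $\N=\{1,2,\ldots\}$, is $(f_i)$. The symbols $\norm\cdot$ and $\langle\cdot,\cdot\rangle$ refer to the standard euclidean structure, and $\triple\cdot$ to an invariant norm.

If $M\leqslant GL(\HH)$ is bounded, then $\triple x=\sup_{m\in M}\norm{mx}$ is an equivalent $M$-invariant norm. It is strictly convex, because the parallelogram law gives
$$
\triple{x+y}^2+\norm M^{-2}\norm{x-y}^2\leqslant 2\triple x^2+2\triple y^2.
$$
Every operator in the closure of $M$ for the weak operator topology (WOT) is a contraction for any equivalent $M$-invariant norm. We use strict convexity only in the following form.

\begin{lemma}\label{sc}
Let $R$ be a contractive projection on a strictly convex space. If $\triple{Ry}\geqslant\triple y$, then $Ry=y$. In particular, if $t$ is an isometry and $Rtx=x$, then $tx=x$.
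\end{lemma}

\begin{proof}
We have $\triple{Ry}=\triple y$ and $\triple{y+Ry}\geqslant\triple{R(y+Ry)}=2\triple y$, so $Ry=y$. For the second claim take $y=tx$.
\end{proof}

We also need the theorem of M. Day \cite{Day} and J. Dixmier \cite{Dix}: a bounded amenable subgroup of $GL(\HH)$ preserves an equivalent inner product.

\section{Representations on trees}\label{trees}

\subsection{The representations}
Fix an uncountable cardinal $\kappa$, a non-empty set $I\subseteq\N$, a number $0<s\leqslant1/4$ and, for $n\in I$, real numbers $a_n,b_n$ with
$$
|a_n|,|b_n|\leqslant s\qquad\text{and}\qquad \lambda_n:=a_nb_n<0.
$$
Let $T_n$ be disjoint regular trees of degree $\kappa$ with roots $o_n$, and let $V$ be the set of all their vertices. Put $\HH=\ell_2(V)$ and $\HH_n=\ell_2(T_n)$. These spaces have dimension $\kappa$.

A vertex $u$ that is not a root has a \emph{parent} $u^-$, its neighbour in the direction of the root, and $u$ is a \emph{child} of $u^-$. A subset of $V$ is \emph{ancestral} if it contains all roots and is closed under taking parents. Vertices are even or odd according to their distance from the root, and $\Gamma_n$ is the group of all automorphisms of $T_n$ that preserve parity. These need not fix the root.

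For adjacent $u,v\in T_n$, let $k(u,v)=a_n$ if $u$ is even and $k(u,v)=b_n$ if $u$ is odd. For general $u,v\in T_n$, let $k(u,v)$ be the product of these weights along the path from $u$ to $v$, with $k(u,u)=1$. Then $k$ is $\Gamma_n$-invariant and
\begin{equation}\label{kk}
k(u,v)k(v,u)=\lambda_n^{d(u,v)}.
\end{equation}
For vertices of different trees, $k(u,v)=0$. Define vectors $e_u$ recursively by
$$
e_{o_n}=\delta_{o_n},\qquad e_u=\delta_u+k(u,u^-)e_{u^-}.
$$
They form a basis of the space of finitely supported vectors, and if $C$ is ancestral, $(e_u)_{u\in C}$ spans a dense subspace of $\ell_2(C)$.

Define linear functionals by $e_v^*(e_u)=k(u,v)$. Then $e_v^*(\delta_u)=0$ unless $u$ lies on the path from $v$ to its root, and $e^*_v(\delta_v)\neq0$. So the $e_v^*$ are bounded and their span contains all coordinate functionals. We write $E_v$ for the rank one projection $x\mapsto e^*_v(x)e_v$.

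Finally, for $g\in\Gamma_n$ and $u\in T_n$, set $\pi_n(g)e_u=e_{gu}$. Up to a rescaling of the basis, this is the representation of \cite{PS,V} with the purely imaginary parameter $\sqrt{\lambda_n}$. The ratio $a_n/b_n$ does not affect its similarity class, but it will govern the norm of the overgroup.

\begin{lemma}\label{bound}
$\pi_n$ extends to a representation of $\Gamma_n$ on $\HH_n$ with $\norm{\pi_n(g)}\leqslant1+3s$. If $g$ fixes the root, then $\pi_n(g)\delta_u=\delta_{gu}$ for all $u$.
\end{lemma}

\begin{proof}
Let $u_0,\ldots,u_l$ be the path from $o_n$ to $go_n$. If $gu$ is not on this path, then $g(u^-)=(gu)^-$ and $\pi_n(g)\delta_u=\delta_{gu}$. If $gu=u_l$, then $\pi_n(g)\delta_u=e_{u_l}$. If $gu=u_j$ with $j<l$, then
$$
\pi_n(g)\delta_u=e_{u_j}-k(u_j,u_{j+1})e_{u_{j+1}}=(1-\lambda_n)e_{u_j}-k(u_j,u_{j+1})\delta_{u_{j+1}}.
$$
Now $e_{u_j}=\sum_{i\leqslant j}k(u_j,u_i)\delta_{u_i}$. Summing over diagonals, the difference between $\pi_n(g)$ and the permutation operator $\delta_u\mapsto\delta_{gu}$ has norm at most
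$s+s^2+(1+s^2)\sum_{i\geqslant1}s^i\leqslant3s$. It vanishes when $l=0$.
\end{proof}

We let $G_n=\T\cdot\pi_n(\Gamma_n)$, and let $G=\prod_{n\in I}G_n$ act on $\HH=\bigoplus\HH_n$. Thus $\norm G\leqslant1+3s$.

\subsection{Contractive projections}
Until the end of Section \ref{rigid}, $\triple\cdot$ is an equivalent, strictly convex, $G$-invariant norm on $\HH$, and the words \emph{isometry} and \emph{contraction} refer to this norm.

\begin{lemma}\label{retr}
Let $S$ be a countable subtree of $T_n$ and let $p(u)$ denote the vertex of $S$ nearest to $u\in T_n$. The WOT-closure of $G$ contains a projection $R_S$ that vanishes on the $\HH_j$, $j\neq n$, and satisfies
$$
R_Se_u=k(u,p(u))\,e_{p(u)}\qquad(u\in T_n).
$$
In particular, $R_S$ and $E_v=R_{\{v\}}$ are contractions.

If $C$ is ancestral and $S\cap C=\{v\}$, then $R_S$ agrees with $E_v$ on $\ell_2(C)$, and with the coordinate projection onto $\ell_2(S\setminus C)$ on $\ell_2(V\setminus C)$.
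\end{lemma}

\begin{proof}
Choose $g\in\prod\Gamma_j$ that acts as a non-trivial translation on each $T_j$, $j\neq n$, fixes $S$ pointwise and permutes the components of $T_n\setminus S$ with infinite orbits. Let $v\in V$. For $u\in T_n$ we have $k(g^iu,v)=k(u,p(u))k(p(u),v)$ for all large $i$, while $k(g^iu,v)\to0$ for $u\notin T_n$. As $G$ is bounded, the operators corresponding to $g^i$ converge to $R_S$ in the WOT.

Suppose $S\cap C=\{v\}$. Then $v$ is the vertex of $S$ nearest to the root. For $u\in C\cap T_n$ the path from $u$ to $v$ stays in $C$, so $p(u)=v$. For $u\in S\setminus C$ we have $u^-\in S$, so $R_S\delta_u=\delta_u$. For $u\in T_n\setminus(C\cup S)$ the path from $u$ to $S$ passes through $u^-$, so $R_S\delta_u=0$.
\end{proof}

The next lemma is the obstruction to additional symmetry. It is where the sign of $\lambda_n$ matters.

\begin{lemma}\label{obstr}
Let $w$ be a child of $v$, and let $A$ be a contraction of the plane $[e_v,\delta_w]$ with $Ae_v=ce_v$ and $A\delta_w=\zeta\delta_w$, where $|\zeta|=1$. Then $c=\zeta$.
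\end{lemma}

\begin{proof}
Otherwise the Ces\`aro means of the powers of $\zeta\inv A$ converge to the projection of the plane onto $\K\delta_w$ along $e_v$. Composing with $R_{\{v,w\}}$, we obtain a contraction $P$ of $\HH$ with $Pe_w=\delta_w$ and $Pe_u=k(u,w)\delta_w$ for any child $u$ of $w$. The vector $x=e_w-k(w,u)e_u$ then satisfies $Px=(1-\lambda_n)\delta_w$, where $w\in T_n$. But an automorphism fixing $w$ and taking $v$ to $u$ takes $\delta_w$ to $x$. So $\triple x=\triple{\delta_w}$, which contradicts $1-\lambda_n>1$.
\end{proof}

\section{Isometries of invariant norms}\label{rigid}

\subsection{Switches}
Let $C$ and $K$ be disjoint countable subsets of $V$ such that $C$ and $C\cup K$ are ancestral. The connected components of $K$ will be called \emph{branches}. Each has a top vertex, whose parent lies in $C$. Attach infinitely many copies of $K$ to $C$, that is, form the forest $C\sqcup(K\times\N)$ in which the parent of $(u,i)$ is $(u^-,i)$ if $u^-\in K$, and $u^-$ otherwise. It embeds into $V$ by a parent-preserving map that is the identity on $C$. Writing $L=\ell_2(K)$, we may thus regard
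$$
\ell_2(C)\oplus(L\otimes\ell_2)
$$
as a subspace of $\HH$.

A parent-preserving injection of a countable ancestral set into $V$ that fixes the roots extends, level by level, to an automorphism of the forest. By Lemma \ref{bound} it therefore induces an isometry. In particular, the norm $\triple\cdot$ on $\ell_2(C)\oplus(L\otimes\ell_2)$ does not depend on the embedding.

For a bounded projection $Q$ on $L$ and $i\neq j$, let $s_Q(i,j)$ be the identity on $\ell_2(C)$ and equal to $Q\otimes\tau_{ij}+(\Id-Q)\otimes\Id$ on $L\otimes\ell_2$, where $\tau_{ij}$ transposes $f_i$ and $f_j$.

\begin{defi}
$Q$ is a \emph{switch} if all the $s_Q(i,j)$ are isometries.
\end{defi}

The coordinate projection $P_B$ onto a branch $B$, or onto a union of branches, is a switch. If $Q$ is a switch, so is $\Id-Q$, since $s_{\Id-Q}(i,j)=s_\Id(i,j)s_Q(i,j)$.

In the next three lemmas, $w$ is the top vertex of a branch $B$, $v=w^-$ and $\delta=\delta_w$. They show, in turn, that a switch cannot move $\delta$ out of its branch, that switches commute on $\delta$, and that no switch splits $\delta$.

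\begin{lemma}\label{rotation}
If $Q$ is a switch, then $Q\delta\in\ell_2(B)$.
\end{lemma}

\begin{proof}
Write $P=P_B$. On $L\otimes(f_1-f_2)$, the isometries $s_P(1,2)$ and $s_Q(1,2)$ act as $\Id-2P$ and $\Id-2Q$. These two involutions therefore generate a bounded group, which is solvable. So $P$ and $Q$ are orthogonal for some equivalent inner product on $L$. Let $\dagger$ denote adjoints for this inner product and for the one it induces on $L\otimes\ell_2$. The operator
$$
A=PQ(\Id-P)QP=PQP-(PQP)^2
$$
on $PL$ then satisfies $A=A^\dagger$ and has spectrum in $[0,1/4]$. Using the original inner product, put $\beta_n=\langle A^n\delta,\delta\rangle$, so that $\beta_n=O(4^{-n})$.

Let $\Sigma$ be the set of $2\times2$ matrices $N$ such that $1\oplus N$ is a contraction of the space $[e_v,\delta\otimes f_1,\delta\otimes f_2]$. This is a compact semigroup, and $-\Id\notin\Sigma$ by Lemma \ref{obstr}. We claim that, for all $n\geqslant1$,
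\begin{equation}\label{matrix}
N_n=\begin{pmatrix}1-\beta_{2n}&\beta_n\\-\beta_n+\beta_{3n}&1-\beta_{2n}\end{pmatrix}\in\Sigma.
\end{equation}

Write $(PQ(\Id-P)QP)^n=X_l\cdots X_1$ with each $X_j$ among $P$, $Q$, $\Id-P$. Choose distinct indices $i_0=4$, $i_1,\ldots,i_{l-1}\geqslant5$, $i_l=3$ and let
$$
g=s_{X_l}(i_{l-1},i_l)\cdots s_{X_1}(i_0,i_1).
$$
This isometry is $\dagger$-unitary on $L\otimes \ell_2$ and is the identity on $L\otimes f_1$ and $L\otimes f_2$. The $f_3$-component of $g(\xi\otimes f_4)$ is $X_l\cdots X_1\xi$. Define $U_i\colon PL\to L\otimes\ell_2$ by $U_i\xi=\xi\otimes f_i$, and put
$$
W=U_3-U_1,\qquad Y=gU_4-U_2,\qquad D=A^n.
$$
Then $W^\dagger W=Y^\dagger Y=2\Id$ and $W^\dagger Y=Y^\dagger W=D$. On $L\otimes\ell_2$, the isometries $r=s_P(1,3)$ and $r'=gs_P(2,4)g\inv$ are given by $r=\Id-WW^\dagger$ and $r'=\Id-YY^\dagger$. Applying $r,r',r,r'$ in turn gives
\begin{align*}
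U_1&\mapsto U_1+W\mapsto U_1+W-YD\mapsto U_1-YD+WD^2\mapsto U_1+Y(D-D^3)+WD^2,\\
U_2&\mapsto U_2\mapsto U_2+Y\mapsto U_2+Y-WD\mapsto U_2-WD+YD^2.
\end{align*}
Let $S=\{v,(w,1),(w,2)\}$. By Lemma \ref{retr}, the contraction $R_S(r'r)^2$ restricts to $1\oplus N_n$ on the range of $R_S$. This proves \eqref{matrix}.

Suppose that along some subsequence $\beta_n\neq0$ and $|\beta_{2n}|+|\beta_{3n}|=o(|\beta_n|)$. We may assume that $\beta_n/|\beta_n|\to\omega$. With $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, we get
$$
\exp(t\omega J)=\lim N_n^{\lfloor t/|\beta_n|\rfloor}\in\Sigma\qquad(t\geqslant0).
$$
As $\Sigma$ is bounded and $J$ has eigenvalues $\pm i$, we must have $\omega=\pm1$. Taking $t=\pi$ gives $-\Id\in\Sigma$, a contradiction.

Hence there are $c$ and $n_0$ such that $|\beta_n|\leqslant c\max(|\beta_{2n}|,|\beta_{3n}|)$ for $n\geqslant n_0$. Iterating $j$ times gives $|\beta_n|=O(c^j4^{-2^jn})$, so $\beta_n=0$ for $n\geqslant n_0$. The function $t\mapsto t$ is a uniform limit on $[0,1/4]$ of polynomials divisible by $t^{n_0}$, and thus also $\beta_1=0$.

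Finally, the isometry $h=(s_P(1,2)s_Q(1,2))^2$ takes $x=\delta\otimes(f_1-f_2)$ to $F\delta\otimes(f_1-f_2)$, where $F=((\Id-2P)(\Id-2Q))^2$. We have
$$
PFP=-P+2(P-2PQP)^2=P-8A.
$$
So $\langle F\delta,\delta\rangle=1-8\beta_1=1$, that is, $R_Shx=x$. By Lemma \ref{sc}, $F\delta=\delta$, whence $A\delta=0$. Since $A=((\Id-P)QP)^\dagger(\Id-P)QP$, it follows that $(\Id-P)Q\delta=0$.
\end{proof}

The words $(r'r)^2$ tend to the identity uniformly over all pairs of orthogonal projections. In this respect they resemble the almost laws for unitary groups of A. Thom \cite{T}.

\begin{lemma}\label{commute}
If $Q_1$ and $Q_2$ are switches, then $Q_1Q_2\delta=Q_2Q_1\delta$.
\end{lemma}

\begin{proof}
Group the copies of $K$ in threes, and apply Lemma \ref{rotation} with $K'=K\times\{1,2,3\}$ in place of $K$ and $(w,1)$ in place of $w$. Let $g=s_{Q_1}(1,2)s_{Q_2}(2,3)$, viewed as an operator on $\ell_2(K')$, and let $P'$ be the coordinate projection onto $L\otimes f_3$. Then $gP'g\inv$ is a switch for $K'$, because $P'$ is one and $g$, acting on any single group of three copies, is an isometry. Now
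$$
gP'g\inv(\delta\otimes f_1)=g(Q_2Q_1\delta\otimes f_3)=Q_1Q_2Q_1\delta\otimes f_1+(\Id-Q_1)Q_2Q_1\delta\otimes f_2.
$$
By Lemma \ref{rotation}, $(\Id-Q_1)Q_2Q_1\delta=0$. Replacing $Q_1$ with $\Id-Q_1$, we also get $Q_1Q_2(\Id-Q_1)\delta=0$. So $Q_2Q_1\delta=Q_1Q_2Q_1\delta=Q_1Q_2\delta$.
\end{proof}

\begin{lemma}\label{atom}
Suppose every vertex of $B$ has infinitely many children in $B$. If $Q$ is a switch, then $Q\delta=0$ or $Q\delta=\delta$.
\end{lemma}

\begin{proof}
By Lemma \ref{rotation}, $Q\delta=c\delta+y$ with $y\in\ell_2(B\setminus\{w\})$. If $c=0$, then $R_{\{v,(w,1)\}}s_Q(1,2)$ fixes $\delta\otimes f_1$. By Lemma \ref{sc}, so does $s_Q(1,2)$, and $Q\delta=0$. If $c=1$, the same argument applied to $\Id-Q$ gives $Q\delta=\delta$. So assume towards a contradiction that $c\neq0,1$. Then $Z=Q-c\,\Id$ is invertible and $y=Z\delta\neq0$.

Let $\Lambda$ be the group of automorphisms of $B$ fixing $w$, acting on $L$ by permutation of the coordinates in $B$. For $h\in\Lambda$, the operator $\Id\oplus(h\otimes\Id)$ is an isometry, so $hQh\inv$ is a switch. With $Z_h=hZh\inv$ we have $Z_h\delta=hy$, and Lemma \ref{commute} gives
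\begin{equation}\label{sym}
Z_h(h'y)=Z_{h'}(hy)\qquad(h,h'\in\Lambda).
\end{equation}
For a finite subtree $S\subseteq B$ containing $w$, let $\Pi_S$ be the coordinate projection on $L$ that deletes $B\setminus S$. By our hypothesis on $B$, it is a WOT-limit of elements of $\Lambda$ fixing $S$ pointwise.

Given $\eta>0$, choose such an $S$ with $\norm{y-\Pi_Sy}<\eta$, and $h\in\Lambda$ with $S\cap hS=\{w\}$. Then $\norm{\Pi_Shy}<\eta$ and $\norm{\Pi_{hS}y}<\eta$. Put $z=Z(hy)=Z_hy$, and note that $gz=Z_g(ghy)=Z_{gh}(gy)$ for $g\in\Lambda$.

If $g$ fixes $S$ pointwise, then $\norm{gy-y}\leqslant2\eta$, so by \eqref{sym}
\begin{equation}\label{near}
\norm{gz-Z(ghy)}=\norm{Z_{gh}(gy-y)}\leqslant2\eta\norm Z.
\end{equation}
Letting $g\to\Pi_S$, we obtain $\norm{\Pi_Sz}\leqslant3\eta\norm Z$. Similarly, if $g$ fixes $hS$ pointwise, then $\norm{gz-Z_h(gy)}=\norm{Z_g(ghy-hy)}\leqslant2\eta\norm Z$, and so $\norm{\Pi_{hS}z}\leqslant3\eta\norm Z$. If $g$ fixes both sets, then \eqref{near} gives $\norm{gz-z}\leqslant4\eta\norm Z$, and so $\norm{\Pi_{S\cup hS}z-z}\leqslant4\eta\norm Z$. Altogether,
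$$
\norm y/\norm{Z\inv}\leqslant\norm z\leqslant10\eta\norm Z,
$$
which is false for small $\eta$.
\end{proof}

\subsection{Copying an isometry}
Now fix a surjective isometry $m$ of $(\HH,\triple\cdot)$. To produce switches from $m$, we need it to act in the same way on many copies of $K$. Uncountability provides this, by a closing-off argument of the kind used to prove the $\Delta$-system lemma.

Call a countable ancestral set $C$ \emph{closed} if every vertex of $C$ has infinitely many children in $C$, and $\ell_2(C)$ is invariant under $m$ and $m^*$. Since vectors have countable support, every countable set lies in a closed one. The union of an increasing sequence of closed sets is closed. If $C$ and $C\cup K$ are closed, with $K$ disjoint from $C$, then $m$ restricts to automorphisms $m_C$ of $\ell_2(C)$ and $m_K$ of $L=\ell_2(K)$.

\begin{lemma}\label{copy}
For every $v\in V$ there are disjoint sets $C$ and $K$ such that $C$ and $C\cup K$ are closed, $v\in C$, $K$ contains a child of $v$, and
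$$
\widetilde m=m_C\oplus(m_K\otimes\Id)
$$
is an isometry of $\ell_2(C)\oplus(L\otimes\ell_2)$.
\end{lemma}

\begin{proof}
A \emph{pattern} over a countable set $C$ is the following list of requirements on a finite tuple $(u_1,\ldots,u_l)$ of distinct non-root vertices. It prescribes each parent $u_i^-$, either as a given element of $C$ or as the entry of the tuple with a given index. It also requires each of the numbers $\langle m\delta_{u_i},\delta_{u_j}\rangle$ and $\langle m\delta_{u_i},m\delta_{u_j}\rangle$ to lie in a given member of a fixed countable base of open subsets of $\K$. There are countably many patterns over $C$, and each involves finitely many elements of $C$.

For each pattern, fix a maximal family of pairwise disjoint tuples realising it. In $\omega$ steps we find a closed set $C\ni v$ such that, whenever the family fixed for a pattern over $C$ is countable, all its tuples lie in $C$. Suppose a pattern over $C$ is realised by a tuple disjoint from $C$. By maximality, its family must then be uncountable. So the pattern is realised by infinitely many pairwise disjoint tuples in $V\setminus C$.

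Pick a child $w\notin C$ of $v$, and let $K\ni w$ be disjoint from $C$ with $C\cup K$ closed. Consider $x=x_0+\sum_{i=1}^nx_i\otimes f_i$, where $x_0\in\ell_2(C)$ and the $x_i\in L$ are finitely supported, and let $\eta>0$. Choose finitely supported $y_i\in L$ with $\norm{mx_i-y_i}<\eta$. Let $K_0\subseteq K$ be a finite set supporting all these $x_i$ and $y_i$, with $C\cup K_0$ ancestral.

The norms $\norm{mx_i-y_i}$ are continuous functions of the numbers occurring in a pattern realised by $K_0$. Using a sufficiently fine such pattern, we obtain injections $\phi_1,\ldots,\phi_n\colon K_0\to V\setminus C$ with disjoint ranges, which preserve parents when extended by the identity on $C$, and which satisfy $\norm{m\phi_ix_i-\phi_iy_i}<\eta$. Here $\phi_i$ acts on vectors by moving coordinates. As the norm is independent of the embedding,
$$
\triple x=\triple{x_0+\textstyle\sum\phi_ix_i}=\triple{mx_0+\sum m\phi_ix_i}
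$$
and
$$
\triple{mx_0+\textstyle\sum\phi_iy_i}=\triple{mx_0+\sum y_i\otimes f_i}.
$$
These two quantities differ by $O(n\eta)$, and the second differs from $\triple{\widetilde mx}$ by $O(n\eta)$. Letting $\eta\to0$ gives $\triple{\widetilde mx}=\triple x$.
\end{proof}

\begin{thm}\label{vertices}
Every surjective isometry $m$ of $(\HH,\triple\cdot)$ permutes the lines $\K e_v$, $v\in V$.
\end{thm}

\begin{proof}
Given $v$, take $C$ and $K$ from Lemma \ref{copy} and a child $w\in K$ of $v$. For every branch $B$ of $K$, conjugation by $\widetilde m$ shows that $m_K\inv P_Bm_K$ is a switch. Choose $B$ with $P_Bm\delta_w\neq0$. By Lemma \ref{atom}, $m\delta_w\in\ell_2(B)$.

Let $u\in C$ be the parent of the top vertex of $B$, and consider the contraction
$$
A=R_{\{v,w\}}\,m\inv R_{B\cup\{u\}}\,m.
$$
By Lemma \ref{retr}, $A\delta_w=\delta_w$. Since $m$ and $m\inv$ preserve $\ell_2(C)$, the same lemma shows that $Ae_v=E_vm\inv E_ume_v$, which is a multiple of $e_v$. By Lemma \ref{obstr}, $Ae_v=e_v$. Therefore $\triple{E_ume_v}\geqslant\triple{e_v}=\triple{me_v}$, and Lemma \ref{sc} gives $me_v\in\K e_u$. The same applies to $m\inv$.
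\end{proof}

\section{Bounded groups without maximal extensions}

\subsection{Hilbert space}
We first describe the one symmetry that is missing from $G_n$. Let $\rho_n=|a_n/b_n|^{1/2}$, and let $\tau$ be an involutive automorphism of $T_n$ exchanging $o_n$ with one of its neighbours $o_n'$. Define
$$
\sigma_ne_u=c_ue_{\tau u},\qquad\text{where }c_u=-\rho_n\text{ for even }u\text{ and }c_u=\rho_n\inv\text{ for odd }u.
$$
Since $a_n/b_n=-\rho_n^2$, we have $c_uk(\tau u,\tau v)=k(u,v)c_v$ for adjacent $u,v$. Hence $\sigma_n\delta_u=c_u\delta_{\tau u}$ for all $u\neq o_n,o_n'$, and $\sigma_n$ extends to a bounded operator on $\HH_n$ with $\norm{\sigma_n}\geqslant\rho_n$. Also $\sigma_n^2=-\Id$ and $\sigma_n\pi_n(g)\sigma_n\inv=\pi_n(\tau g\tau)$. So
$$
\widehat G_n=G_n\cup\sigma_nG_n
$$
is a bounded group containing $G_n$ with index $2$, and
\begin{equation}\label{large}
\norm g\geqslant\rho_n/2\qquad\text{for all }g\in\widehat G_n\setminus G_n.
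\end{equation}

\begin{thm}\label{class}
Suppose the $\lambda_n$, $n\in I$, are distinct. Then every bounded subgroup $M\leqslant GL(\HH)$ containing $G$ is contained in $\prod_{n\in I}\widehat G_n$.
\end{thm}

\begin{proof}
Let $m\in M$. Theorem \ref{vertices}, applied to the norm $\sup_{g\in M}\norm{g\,\cdot}$, gives a permutation $\gamma$ of $V$ and non-zero scalars $c_v$ with $me_v=c_ve_{\gamma v}$.

The projections $E=E_{\gamma v}$ and $E'=mE_vm\inv$ have the same range, so $EE'=E'$ and $E'E=E$. Both lie in the WOT-closure of $M$, and so their adjoints are contractions for the strictly convex norm $\sup_{g\in M}\norm{g^*\cdot}$. If $y=E'^*y$, then $y=E'^*E^*y$, and Lemma \ref{sc} gives $E^*y=y$. Thus $E'E=E'$, that is,
$$
mE_vm\inv=E_{\gamma v}.
$$

It follows that $\gamma$ preserves the numbers ${\rm tr}(E_uE_v)=k(u,v)k(v,u)$. These vanish exactly when $u$ and $v$ lie in different trees, so $\gamma$ permutes the trees. By \eqref{kk}, for distinct $u,v\in T_n$ their largest modulus is $|\lambda_n|$, attained exactly at adjacent pairs. As the $\lambda_n$ are distinct and negative, $\gamma$ restricts to an automorphism of each $T_n$.

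Applying $m$ to $E_ve_u=k(u,v)e_v$, we get $c_uk(\gamma u,\gamma v)=k(u,v)c_v$. If $\gamma$ preserves parity on $T_n$, this says that $c$ is constant on $T_n$. If not, it says that $c_u=(a_n/b_n)c_v$ whenever an even $u$ is adjacent to an odd $v$. In both cases, $m|_{\HH_n}$ is a scalar multiple of an element of $\widehat G_n$. The scalar is unimodular, because $\widehat G_n$ and $\{m^j:j\in\Z\}$ are bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Let $\kappa$ be the dimension of the space, $s=\min(\eps/3,1/4)$ and $I=\{1\}$. Take $a_1=s$, and $b_1\in[-s,0)$ so close to $0$ that $\rho_1\geqslant c$. By Theorem \ref{class}, the only bounded groups containing $G=G_1$ are $G_1$ and $\widehat G_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
With $\kappa$ and $s$ as above, take $I=\N$, $a_n=s$ and $b_n=-s/n^2$. Then the $\lambda_n$ are distinct, $\rho_n=n$ and $\norm G\leqslant1+\eps$. By Theorem \ref{class}, a bounded group $M$ containing $G$ is the preimage of a subgroup $\Delta$ of
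$$
\textstyle\prod_n\widehat G_n/G_n=(\Z/2\Z)^\N.
$$
By \eqref{large}, the elements of $\Delta$ vanish at all coordinates $n>2\norm M$. So $\Delta$ is a finite subgroup of $\bigoplus_\N\Z/2\Z$. Conversely, the preimage of such a subgroup is a finite extension of $G$ inside $GL(\HH)$, and hence bounded. Since $\bigoplus_\N\Z/2\Z$ has no maximal finite subgroup, $M$ is not maximal.
\end{proof}

\subsection{The spaces $L_p$}
Here we can use finite-rank isometries. The second half of the proof is the mechanism of \cite{DR} for $\ell_p$, which rests on the Hilbert components of N. Kalton and G. Wood \cite{KW} and H. Rosenthal \cite{Ro}. The first half prevents a bounded group from mixing $\ell_p$ with a complementary copy of $L_p$.

We use three classical facts about $L_p=L_p[0,1]$, $1<p<\infty$, $p\neq2$. First, $E=(\bigoplus_{n\geqslant3}\ell_2^n)_p$ is isomorphic to $\ell_p$ \cite{P}, so $E\oplus L_p$ is isomorphic to $L_p$. Second, $\Isom(L_p)$ has dense orbits on the unit sphere \cite{R}. Third, the isometries of $L_p$ are weighted composition operators \cite[Theorem 3.2.5]{FJ}, so that none except $\Id$ is a finite-rank perturbation of $\Id$.

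\begin{proof}[Proof of Theorem \ref{Lp}]
Let $O_n=\Isom(\ell_2^n)$, and let $\prod_nO_n\times\Isom(L_p)$ act on $X=E\oplus L_p$. Suppose this group is contained in $M=\Isom(X,\triple\cdot)$ for an equivalent norm $\triple\cdot$. We show that $M$ is not maximal. Let $\mathfrak g$ be the set of finite-rank operators $a$ with $e^{ta}\in M$ for all $t\in\R$. Since $M$ is norm closed, $\mathfrak g$ is a real Lie algebra, and it is normalised by $M$.

Conjugation by $\Id\oplus-\Id$ shows that $\mathfrak g$ contains the diagonal and the off-diagonal part of each of its elements with respect to $E\oplus L_p$. By the second fact, $\triple\cdot$ is a multiple of the usual norm on $L_p$. By the third, the $L_p$-corner of every element of $\mathfrak g$ is then zero. Let $a\in\mathfrak g$ be off-diagonal, with entries $b\colon L_p\to E$ and $c\colon E\to L_p$. For $g\in\Isom(L_p)$, the $L_p$-corner of $[a,gag\inv]$ is $cbg\inv-gcb$, which must vanish. So the range of $cb$ is finite-dimensional and $\Isom(L_p)$-invariant, whence $cb=0$. Then $a^3=0$, and as $e^{ta}$ is bounded, $a=0$. Thus $E$ is the closed span of the ranges of the elements of $\mathfrak g$, and $L_p$ is their common kernel. Both are therefore $M$-invariant.

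For $a\in\mathfrak g$ and $i\neq j$, let $a_{ij}\colon\ell_2^j\to\ell_2^i$ be the corresponding block. Conjugation by signs shows that $a_{ij}+a_{ji}\in\mathfrak g$. Join $i$ and $j$ by an edge if this operator is non-zero for some $a$, and write $E_J$ for the closed span of the $\ell_2^i$, $i\in J$.

Let $J$ be finite and connected. The $O_i$ and the groups $e^{t(a_{ij}+a_{ji})}$, $i,j\in J$, generate a bounded group on $E_J$, which preserves an inner product. For this inner product the $\ell_2^i$ are orthogonal and $a_{ji}=-a_{ij}^*$. If $i$ and $j$ are joined, the blocks $a_{ij}$ form a non-zero real vector space invariant under $O_i\times O_j$, so all blocks occur. Hence the group acts transitively on the euclidean sphere of $\ell_2^i\oplus\ell_2^j$ while fixing the other summands. By connectedness, it is transitive on the euclidean sphere of $E_J$, and $\triple\cdot$ is euclidean on $E_J$. As $E_J$ contains $\ell_p^{|J|}$, this bounds $|J|$. So all connected components of the graph are finite.

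The associative algebra generated by $\mathfrak g$ contains all operators on each $\ell_2^i$. So the spaces $E_J$, for $J$ a component, are exactly the minimal non-zero closed $\mathfrak g$-invariant subspaces of $E$, and $M$ permutes them. Only finitely many have a given dimension, so all orbits are finite. Two different orbits give an $M$-invariant decomposition $X=F_1\oplus F_2\oplus Y$ with $F_1$ and $F_2$ non-zero and finite-dimensional. Let $O$ be the full isometry group of an $M$-invariant inner product on $F_1\oplus F_2$. Then $O\times M|_Y$ is a bounded group that contains $M$ and does not preserve $F_1$.
\end{proof}

\section{Questions and further comments}

\subsection{The separable Hilbert space}
Problem \ref{hilbert} remains open for $\ell_2$. The representations of Section \ref{trees} exist for $\kappa=\aleph_0$, and the essential use of uncountability is in Lemma \ref{copy}. With only countably many children at a vertex, an operator may behave differently on each of the corresponding branches, and we do not know how to exclude this. A positive answer to the following would extend Theorem \ref{main} to $\ell_2$.

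\begin{prob}
Does Theorem \ref{vertices} hold for trees of countably infinite degree?
\end{prob}

\subsection{General questions}
The group in Theorem \ref{main} is very large, whereas Dixmier's problem was originally asked of countable groups.

\begin{prob}
Is there a bounded representation of a countable group on a Hilbert space that preserves no equivalent maximal norm? Does every non-amenable group have one?
\end{prob}

Finally, we know of no infinite-dimensional space for which Wood's question has a positive answer.

\begin{prob}
Suppose every bounded subgroup of $GL(X)$ is contained in a maximal bounded subgroup. Must $X$ be finite-dimensional?
\end{prob}

\end{document}
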